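\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\newcommand{\head}[1]{\par\vspace{0.4cm}\noindent{\bf #1}\par\nopagebreak\vspace{0.2cm}}
\newcommand{\stat}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\prf}{\par\medskip\noindent{\it Proof.}\ }
\newcommand{\eop}{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}
{\large\bf Commutative Limit of the Deformed Chern--Simons System\\
with a General Central Potential}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The noncommutative Chern--Simons system is studied with a general
central potential, at any coupling strength and without a constraint
tying the two noncommutative parameters together. For finite sums of
powers $r^\nu$, $\nu>-2$, the regularity of every bound level at
$\theta=0$ is determined. A level is analytic only for a harmonic
potential. For the other polynomials in $r^2$ it is infinitely
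differentiable, but no power series in $\theta$ converges to it. In all
remaining cases a level of angular momentum $m$ contains a term
$|\theta|^{|m|+1+\nu/2}$, whose coefficient is given by zeta functions.
Planar Coulomb $s$ levels thus move as $|\theta|^{1/2}$. In three
dimensions the hydrogen $Ns$ level is shown to rise by
$(\ln2)\,e^2|\theta|/a_B^3N^3+O(|\theta|^{3/2})$.
\end{abstract}

\head{1 Introduction}

The Chern--Simons (C-S) term gives a mass to gauge fields in three
space-time dimensions \cite{DJT82}. Its mechanical analogue is a planar
charge in a magnetic field and a central potential \cite{DJT90}. This
model is a standard testing ground for noncommutative quantum mechanics
(NCQM), in particular for the recovery of the ordinary theory when the
noncommutative parameter $\theta$ tends to zero.

For a harmonic potential the spectrum is known exactly \cite{NP,BNS}.
Zhang \cite{Z} derived it from deformed ``commutative'' variables, under
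a constraint between $\theta$ and the momentum parameter $\eta$, and
argued that the commutative limit is smooth for general systems as well.
For other central potentials the eigenvalue problem reduces to a
three-term recursion, which has been solved for circular wells
\cite{SCGV,FPV}. Otherwise the results that we know are perturbative.
Most of them expand the potential in $\theta$, as in \cite{CST,GLMR}.
Muthukumar and Mitra \cite{MM} found a smooth limit for the quartic
oscillator at first order in the quartic coupling, and left the Coulomb
case open. Nieto, Pisani and Falomir \cite{NPF} found terms in
$\log\theta$ at first order in an inverse-square coupling. For hydrogen,
Ref.~\cite{CST} finds no first-order shift of the $s$ levels, while
Gnatenko, Krynytskyi and Tkachuk \cite{GT,GKT} find a shift proportional
to $|\theta|$ in a rotationally invariant version of the model.

In this paper the commutative limit is determined for the exact levels,
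with no expansion in any coupling. Let the potential be a finite sum of
powers $r^\nu$, $\nu>-2$, bounded below at infinity. For every bound
level $E(\theta)$, of any angular momentum $m$, there are three cases.
\begin{enumerate}
\item If only $\nu=0,2$ occur, $E$ is analytic at $\theta=0$. This is
the known case.
\item If the potential is any other polynomial in $r^2$, $E$ is
$C^\infty$ but not analytic.
\item Otherwise let $\nu$ be the lowest power outside $\{0,2,4,\dots\}$.
Then $E$ has a singular term of exact order $|\theta|^{|m|+1+\nu/2}$,
which we compute.
\end{enumerate}
The third statement holds for a wider class, which includes the Yukawa
potential. We use the recursion as a lattice version of the commutative
radial equation in the variable $r^2$, with spacing $2|\theta|$.
Section~2 sets up this form, and Section~3 proves the classification.
Section~4 carries the method to three dimensions and obtains the exact
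leading shift of the hydrogen $s$ levels.

\head{2 The C-S System with a Central Interaction}

\head{2.1 The Model}

We use units $\hbar=2\mu=1$, where $\mu$ is the mass. The algebra and the
Hamiltonian are
\begin{gather}
[\hat x_i,\hat x_j]=i\theta\epsilon_{ij},\qquad
[\hat p_i,\hat p_j]=i\eta\epsilon_{ij},\qquad
[\hat x_i,\hat p_j]=i\delta_{ij}\qquad(i,j=1,2),\label{alg}\\
\hat H=\hat\Pi_i\hat\Pi_i+V(\hat x_i\hat x_i),\qquad
\hat\Pi_i=\hat p_i+\tfrac12g\epsilon_{ij}\hat x_j .\label{ham}
\end{gather}
The scaling factor $\xi^2$ of \cite{Z} is absorbed in $\theta$ and
$\eta$. The operator $V(\hat x_i\hat x_i)$ is defined by the spectral
theorem. The C-S coupling $g$ is any real number, and $\eta=\eta(\theta)$
is any real function analytic at $0$. In particular $\eta$ may be fixed,
or proportional to $\theta$ with any ratio.

We write $f=O_*(s^a)$ if $f^{(k)}(s)=O(s^{a-k})$ as $s\to0$ for all
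$k\ge0$. The potential $V(s)$, $s=r^2$, is real and smooth for $s>0$. On
$[1,\infty)$ it is bounded below, and it and each of its derivatives grow
at most polynomially. We call $V$ {\it regular} if it is smooth up to
$s=0$, and {\it singular of order $\sigma$} if, for some $\delta>0$,
\begin{equation}\label{sing}
V(s)=\text{polynomial}+\lambda s^\sigma+O_*(s^{\sigma+\delta}),\qquad
\lambda\ne0,\quad\sigma>-1,\quad\sigma\notin\mathbb Z .
\end{equation}
One of these two conditions is assumed throughout. We decrease $\delta$
so that $\delta\le\min(1,\sigma+1)$ and $[\sigma,\sigma+\delta]$ contains
no integer. For regular $V$ we put $\delta=1$.

\head{2.2 Fock Space and the Radial Lattice}

We derive the recursion of \cite{SCGV,FPV} in the form that we need. Put
\[
h=1+\tfrac12g\theta,\qquad b=g+\eta+\tfrac14g^2\theta,\qquad
D=h^2-\theta b=1-\theta\eta .
\]
Then $[\hat x_i,\hat\Pi_j]=ih\delta_{ij}$ and
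$[\hat\Pi_1,\hat\Pi_2]=ib$. For small $\theta$ both $h$ and $D$ are
positive. For $\theta>0$ the equations
\[
\hat x_1+i\hat x_2=\sqrt{2\theta}\,\tilde a,\qquad
\hat\Pi_1+i\hat\Pi_2=-i\sqrt{2/\theta}\,
\big(h\tilde a-\sqrt D\,\tilde c^\dagger\big)
\]
define two commuting oscillators with
$[\tilde a,\tilde a^\dagger]=[\tilde c,\tilde c^\dagger]=1$. On their
Fock space,
\begin{align*}
\hat x_i\hat x_i&=\theta(2\tilde a^\dagger\tilde a+1),\\
\theta\,\hat\Pi_i\hat\Pi_i&=h^2(2\tilde a^\dagger\tilde a+1)
+D(2\tilde c^\dagger\tilde c+1)
-2h\sqrt D\,(\tilde a\tilde c+\tilde a^\dagger\tilde c^\dagger).
\end{align*}
Rotations are generated by
$\tilde c^\dagger\tilde c-\tilde a^\dagger\tilde a$. Fix its eigenvalue
$m\in\mathbb Z$ and let $\ell=|m|$. This sector has the basis
$|n\rangle$, where $n\ge0$ is the smaller occupation number. With
$\tau=|\theta|$ and $(x)_\ell=x(x+1)\cdots(x+\ell-1)$, define
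\[
K_n=2n+\ell+1,\qquad s_n=\tau K_n,\qquad
w_n=(2\tau)^{\ell+1}(n+1)_\ell\le2\tau s_n^\ell .
\]
Write a state as $\sum\sqrt{w_n}\,\phi_n|n\rangle$, so that
$\|\phi\|^2=\sum w_n|\phi_n|^2$, and regard $\phi_n$ as the value of a
function at $s_n$. Since
$\tilde a^\dagger\tilde c^\dagger|n\rangle
=\sqrt{(n+1)(n+\ell+1)}\,|n+1\rangle$, the Hamiltonian becomes
\begin{gather}
H_\theta=A\,T_\tau+W_\theta(s),\qquad
W_\theta(s)=\beta^2s-bm+V(s-\theta m),\label{H}\\
T_\tau f(s)=-\frac1{\tau^2}\sum_\pm\big(s\pm(\ell+1)\tau\big)
\big(f(s\pm2\tau)-f(s)\big).\label{T}
\end{gather}
Here $A=h\sqrt D$ and $\beta=b/(h+\sqrt D)$ are analytic in $\theta$, and
$A(0)=1$. The coefficient of $f(s_0-2\tau)$ in (\ref{T}) is zero, so no
boundary condition is needed.

The reflection $(\hat x_2,\hat p_2)\to-(\hat x_2,\hat p_2)$ reverses the
signs of $\theta,\eta,g,m$ and leaves (\ref{H}) unchanged. Hence
(\ref{H}) holds for $\theta<0$ too. The off-diagonal entries of this
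Jacobi matrix grow linearly, so it is essentially self-adjoint by
Carleman's criterion. Its eigenvalues are simple, since $\phi_0$
determines an eigenvector.

With $\nabla\phi_n=(\phi_{n+1}-\phi_n)/2\tau$, $q_n=(n+\ell+1)w_n$ and
$q_{-1}=0$ we have
\begin{equation}\label{flux}
w_n(T_\tau\phi)_n=-4\,(q_n\nabla\phi_n-q_{n-1}\nabla\phi_{n-1}),
\end{equation}
so $T_\tau\ge0$. At $\theta=0$ we define $H_0=T_0+W_0$ on
$L^2(s^\ell ds)$, with $T_0=-4s\partial_s^2-4(\ell+1)\partial_s$. This is
the commutative Hamiltonian acting on $r^\ell e^{im\varphi}f(r^2)$.

Taylor's formula gives operators
$T^{(i)}=a_is\partial_s^{i+2}+a_i'\partial_s^{i+1}$, with $T^{(0)}=T_0$
and $T^{(i)}=0$ for odd $i$, such that
\begin{equation}\label{taylor}
\Big|\Big(T_\tau-\sum_{i\le k}\theta^iT^{(i)}\Big)f(s_n)\Big|
\le C\tau^{k+1}\sup\big(s_n|f^{(k+3)}|+|f^{(k+2)}|\big).
\end{equation}
The supremum is over $[s_n/3,3s_n]$. The bound includes $n=0$, because
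there $f(s_0-2\tau)$ may be replaced by its Taylor polynomial. Here and
below, constants $C$ do not depend on $\theta$ or $n$.

\head{2.3 The Harmonic Case}

For $V=\kappa s$, $\kappa\ge0$, a Bogoliubov transformation of $\tilde a$
and $\tilde c$ gives
\begin{equation}\label{harm}
E=(2k+\ell+1)\sqrt{(b+\kappa\theta)^2+4\kappa D}-(b+\kappa\theta)m,
\qquad k=0,1,\dots
\end{equation}
This is the spectrum of \cite{NP}. For $\eta=(g^2/4+\kappa)\theta$ it is
that of \cite{Z}. Bound states exist at $\theta=0$ when
$b(0)^2+4\kappa>0$, and then (\ref{harm}) is analytic there. This
settles the first case of the Introduction.

\head{3 The Commutative Limit}

\head{3.1 Convergence of the Levels}

Let $U$ be continuous for $s>0$ and $O(s^{\delta-1})$ at $0$. The
{\it regular solution} of $(T_0+U)f=0$ is the unique continuous solution
of the Volterra equation
\begin{equation}\label{volt}
f(0)=1,\qquad 4s^{\ell+1}f'(s)=\int_0^st^\ell U(t)f(t)\,dt .
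\end{equation}

\stat{Lemma 1.}{\it Let complex functions $U_\tau$ on the lattice tend to
$U$ uniformly on compact subsets of $(0,\infty)$ as $\tau\to0$, with
$|U_\tau(s_n)|\le Cs_n^{\delta-1}$ on each bounded interval. Let
$(T_\tau+U_\tau)\phi=0$ and $\phi_0=1$.

(a) On each bounded interval $|\phi_n-1|\le Cs_n^\delta$, and $\phi$
tends uniformly to the regular solution $f$. Also $\nabla\phi\to f'$
uniformly on compact subsets of $(0,\infty)$.

(b) Suppose in addition that $\|\phi\|<\infty$ and
${\rm Re}\,U_\tau\ge\varepsilon$ for $s\ge L$, with fixed
$\varepsilon,L>0$. Then $|\phi_n|\le C_Ns_n^{-N}$ for every $N$.}

\prf Summing (\ref{flux}) gives
\begin{equation}\label{dvolt}
4q_n\nabla\phi_n=\sum_{k\le n}w_kU_\tau(s_k)\phi_k .
\end{equation}
As $w_k\le w_n$, we get
$|\nabla\phi_n|\le Cs_n^{\delta-1}\max_{k\le n}|\phi_k|$. The discrete
Gronwall inequality bounds $\phi$ on bounded intervals, and so
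$|\nabla\phi_n|\le Cs_n^{\delta-1}$. This gives the stated bound and
equicontinuity. By (\ref{dvolt}) every limit function solves
(\ref{volt}), and the difference quotients converge. This proves (a).

For (b), the triangle inequality in the recursion gives
$(T_\tau+\varepsilon)|\phi|\le0$ for $s\ge L$. Since
$T_\tau s^{-N}=O(s^{-N-1})$, we have $(T_\tau+\varepsilon)s^{-N}\ge0$
beyond some fixed $L_N\ge L$. By (a) we can choose $C_N$ so that
$y=|\phi|-C_Ns^{-N}$ is negative for $s\le L_N$. Beyond $L_N$ we have
$(T_\tau+\varepsilon)y\le0$, which excludes a positive maximum. Since
$y\to0$ at infinity, $y\le0$. \eop

Fix a bound level of the commutative system, that is, an eigenvalue
$E_0<\liminf_{s\to\infty}W_0(s)$ of $H_0$. It is isolated. Its
eigenfunction $\psi_0$ is the regular solution for $U=W_0-E_0$, and we
set
\[
\psi_0(0)=1,\qquad{\cal N}=\int_0^\infty s^\ell\psi_0^2\,ds .
\]
We call a function {\it rapidly decreasing} if it and all its derivatives
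are $O(s^{-N})$ at infinity for every $N$. The function $\psi_0$ is
rapidly decreasing. If $F$ is rapidly decreasing, so is some solution of
the differential equation $(H_0-E_0)\psi=F$. To see these facts, solve
the Dirichlet problem on a half-line where $W_0-E_0\ge\varepsilon$,
compare with $s^{-N}$ as above, and use the equation for the derivatives.

\stat{Lemma 2.}{\it For small $\theta$ the spectrum of $H_\theta$ in a
fixed neighbourhood of $E_0$ consists of one eigenvalue $E(\theta)$, and
$E(\theta)\to E_0$. Its eigenvector, normalized by $\phi_0=1$, satisfies
both parts of Lemma~1 with $f=\psi_0$.}

\prf Choose $\varepsilon$ and $L$ so that $W_\theta\ge E_0+2\varepsilon$
for $s\ge L$ and small $\theta$, and so that
$\Delta=[E_0-\varepsilon,E_0+\varepsilon]$ contains no other eigenvalue
of $H_0$. Since $T_\tau\ge0$, the spectrum of $H_\theta$ in $\Delta$ is
discrete. By Lemma~1 any limit of eigenvalues in $\Delta$ is an
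eigenvalue of $H_0$, hence equals $E_0$, and the eigenvectors tend to
$\psi_0$. The scalar product of two such eigenvectors tends to
${\cal N}>0$. They cannot be orthogonal, so there is at most one.

For existence, let $\phi$ solve the recursion at energy $E_0$, with
$\phi_0=1$. Let $\chi$ be a smooth cutoff of fixed shape that falls from
$1$ to $0$ on $[L',L'+1]$. By Lemma~1(a),
\[
\|(H_\theta-E_0)\chi\phi\|\,/\,\|\chi\phi\|\ \longrightarrow\
\|[T_0,\chi]\psi_0\|\,/\,\|\chi\psi_0\| .
\]
The right side is less than $\varepsilon$ for large $L'$, so $\Delta$
meets the spectrum. \eop

\head{3.2 Spectra near $\theta=0$}

Let $Z_m(\sigma)$ be the analytic continuation, from $\sigma<-\ell-1$, of
\begin{equation}\label{Z}
Z_m(\sigma)=\sum_{n\ge0}(n+1)_\ell\,(K_n-m)^\sigma .
\end{equation}
Write $(y+\frac12)_\ell=\sum_jp_jy^j$ and sum over $y=(K_n-m)/2$. In
terms of the Hurwitz zeta function this gives
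\begin{equation}\label{Zh}
Z_{\pm\ell}(\sigma)=2^\sigma\sum_{j=0}^\ell(\pm1)^{\ell-j}p_j\,
\zeta(-\sigma-j,\tfrac12),\qquad
Z_0(\sigma)=(1-2^\sigma)\zeta(-\sigma).
\end{equation}
For $m=-\ell$ we have added the terms $y=\frac12,\dots,\ell-\frac12$,
which vanish.

\stat{Theorem 1.}{\it For every bound level there are real numbers $E_j$,
defined by Eq.~(\ref{rs}) below, with the following properties.

(a) If $V$ is regular,
$E(\theta)=\sum_{j\le J}E_j\theta^j+O(|\theta|^{J+1})$ for every $J$.

(b) If $V$ is a polynomial in $s$ of degree $d\ge2$, then $E$ is
$C^\infty$ near $0$. However, no power series in $\theta$ converges to
$E(\theta)$ on any interval $(0,\theta_0)$ or $(-\theta_0,0)$.

(c) If $V$ is singular of order $\sigma$, put $\gamma=\sigma+|m|+1$. As
$\theta\to0^\pm$,
\begin{equation}\label{main}
E(\theta)=\sum_{0\le j<\gamma}E_j\theta^j
+\frac{2^{|m|+1}\lambda\,Z_{\pm m}(\sigma)}{\cal N}\,|\theta|^\gamma
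+o(|\theta|^\gamma).
\end{equation}
The numbers $Z_m(\sigma)$ and $Z_{-m}(\sigma)$ are never both zero. Hence
no polynomial approximates $E$ to $o(|\theta|^\gamma)$ on both sides
of $0$.}
\medskip

As an example take the planar Coulomb potential $V=-2/r$, with $g=\eta=0$
and $m=0$. The $k$th level has ${\cal N}=(k+\frac12)^3$, and
$\zeta(\frac12)<0$. Therefore
\begin{equation}\label{coul}
E(\theta)=-\frac1{(k+\frac12)^2}
+\frac{(4-2\sqrt2)\,|\zeta(\frac12)|}{(k+\frac12)^3}\,|\theta|^{1/2}
+o(|\theta|^{1/2}).
\end{equation}
This level is continuous at $\theta=0$ but has infinite slope there. The
next three subsections prove Theorem~1.

\head{3.3 The Expansion and Its Singular Term}

{\it The coefficients.} Expand (\ref{H}) formally at fixed $s$ as
$\sum_i\theta^iH^{(i)}$. Then $H^{(i)}$ equals
$T^{(i)}+(-m)^iV^{(i)}/i!$ plus a combination of $1$, $s$ and the
$T^{(k)}$ with $k<i$. We solve
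\begin{equation}\label{rs}
(H_0-E_0)\psi_j=F_j:=\sum_{i=1}^j(E_i-H^{(i)})\psi_{j-i},\qquad
\int_0^\infty s^\ell\psi_0F_j\,ds=0,
\end{equation}
for $1\le j\le J$. The second equation fixes $E_j$. For regular $V$ the
integer $J$ is arbitrary. For singular $V$ we take
$J=\lfloor\gamma\rfloor$, so that $J<\gamma<\gamma+\delta<J+1$.

Choose $\psi_j$ real and rapidly decreasing. Green's identity and the
second equation in (\ref{rs}) give, near $s=0$,
\begin{equation}\label{red}
4s^{\ell+1}\psi_0^2\,(\psi_j/\psi_0)'=-\int_0^st^\ell\psi_0F_j\,dt .
\end{equation}
For regular $V$ this shows inductively that each $\psi_j$ is smooth up to
$0$.

For singular $V$, let ${\cal C}(a)$ denote the functions of the form
$\text{polynomial}+cs^a+O_*(s^{a+\delta})$, where $c=0$ is allowed. We
claim that
\begin{equation}\label{class}
\psi_j=\text{polynomial}+c_js^{\sigma+1-j}+O_*(s^{\sigma+1-j+\delta}),
\qquad0\le j\le J .
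\end{equation}
Differentiating (\ref{volt}) gives $\psi_0=O_*(1)$. If $\psi_0$ is a
polynomial plus $O_*(s^a)$ with $a\ge0$, then (\ref{volt}) improves $a$
to $\min(a,\sigma)+1$. After finitely many steps $a=\sigma+1$, and one
more step gives (\ref{class}) for $j=0$.

If (\ref{class}) holds below $j$, then $F_j\in{\cal C}(\sigma-j)$. The
integrals in (\ref{rs}) and (\ref{red}) converge because $j<\gamma$.
Multiplication by powers of $\psi_0$ preserves ${\cal C}(\sigma-j)$, and
so does the map $F\mapsto s^{-\ell-1}\int_0^st^\ell F\,dt$. Integrating
(\ref{red}) now gives (\ref{class}). No logarithm arises, since $\sigma$
and $\sigma+\delta$ are not integers.

\medskip
{\it The error identity.} Put $\Psi=\sum_{j\le J}\theta^j\psi_j$ and
$P=\sum_{j\le J}E_j\theta^j$. Let $R=(H_\theta-P)\Psi$ on the lattice,
and let $\phi$ be the eigenvector of Lemma~2. Summation by parts gives
\begin{equation}\label{green}
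\big(E(\theta)-P\big)\langle\phi,\Psi\rangle=\langle\phi,R\rangle .
\end{equation}
Each $s^\ell\psi_j$ is bounded and rapidly decreasing, so
$\langle\phi,\Psi\rangle\to{\cal N}$. By (\ref{rs}) all terms of order at
most $J$ in $\theta$ cancel in $R$, which is therefore a sum of Taylor
remainders. We bound these by (\ref{taylor}) and by Taylor's formula for
$V(s-\theta m)$, noting that $s_n/(\ell+1)\le s_n-\theta m\le2s_n$. The
result is
\begin{equation}\label{far}
|R_n|\le C_N\tau^{J+1}(1+s_n)^{-N}.
\end{equation}
For regular $V$ this holds for all $n$, and part (a) follows. For
singular $V$ it holds when $s_n\ge1$.

\medskip
{\it The contribution of the origin.} Let $V$ be singular and $\theta>0$.
Define $G(x)=\sum_{j\le J}c_jx^{\sigma+1-j}$. The most singular part of
$R$ is
\begin{equation}\label{model}
T_\theta\Big[\sum_{j\le J}\theta^jc_js^{\sigma+1-j}\Big]
+\lambda(s-\theta m)^\sigma .
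\end{equation}
At $s=s_n$ this equals $\theta^\sigma e_n$, where
\[
e_n=(T_1G)(K_n)+\lambda(K_n-m)^\sigma
\]
does not depend on $\theta$. The coefficient of $\theta^j$ in
(\ref{model}) is exactly the $s^{\sigma-j}$ term of the $j$th equation
(\ref{rs}), with $F_0=0$. It therefore vanishes for $j\le J$.

Every other term of $R$ contains a further factor $\theta$, or is a
product of polynomials, or is less singular at $s=0$ by a factor
$s^\delta$, together with its derivatives. Here we use
$\delta\le\min(1,\sigma+1)$. The same Taylor estimates thus give
\begin{equation}\label{near}
|\theta^\sigma e_n|\le C\theta^{J+1}s_n^{\sigma-J-1}\quad(n\ge0),\qquad
|R_n-\theta^\sigma e_n|\le C\theta^{J+1}s_n^{\sigma-J-1+\delta}
\quad(s_n\le1).
\end{equation}
Since $\gamma+\delta<J+1$, the series $\sum(n+1)_\ell\,e_n$ converges
absolutely, and
\[
\theta^{J+1}\sum_nw_ns_n^{\sigma-J-1+\delta}=O(\theta^{\gamma+\delta}).
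\]
Combining (\ref{far}), (\ref{near}) and $|\phi_n-1|\le Cs_n^\delta$, we
obtain
\begin{equation}\label{pair}
\langle\phi,R\rangle=2^{\ell+1}\theta^\gamma\sum_{n\ge0}(n+1)_\ell\,e_n
+O(\theta^{\gamma+\delta}).
\end{equation}

The sum can be found without knowing the $c_j$. By (\ref{flux}) its
kinetic part telescopes:
\[
\sum_{n<M}(n+1)_\ell\,e_n=-2(M)_{\ell+1}\big[G(K_M)-G(K_{M-1})\big]
+\lambda\sum_{n<M}(n+1)_\ell(K_n-m)^\sigma .
\]
For large $M$ the first term has an asymptotic expansion in the powers
$M^{\gamma-k}$, $k=0,1,\dots$. By the Euler--Maclaurin formula the second
is $\lambda Z_m(\sigma)$ plus an expansion in the same powers. None of
these exponents is zero. The left side converges, so the growing powers
cancel and the limit is $\lambda Z_m(\sigma)$. Zeta values arise in the
same way in Navot's error formula for quadrature of singular integrands
\cite{Navot}.

Equations (\ref{green}) and (\ref{pair}) prove (\ref{main}) for
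$\theta>0$. The reflection of Section~2.2 exchanges $m$ and $-m$ and
preserves each term $E_j\theta^j$. This gives the case $\theta<0$.

\head{3.4 The Singular Term Does Not Vanish}

The functional equation of the zeta function gives, for $a>-1$,
\[
\zeta(-a,\tfrac12)=2\sin\frac{\pi a}2\int_0^\infty
\frac{t^a\,dt}{e^{2\pi t}+1}.
\]
Thus the even and the odd $j$ contribute
$2\sin(\pi\sigma/2)\,{\rm Re}\,I$ and $2\cos(\pi\sigma/2)\,{\rm Im}\,I$,
respectively, to $\sum_jp_j\zeta(-\sigma-j,\frac12)$, where
\[
I=\int_0^\infty\frac{t^\sigma(\frac12+it)_\ell}{e^{2\pi t}+1}\,dt .
\]
As $\sigma\notin\mathbb Z$, Eq.~(\ref{Zh}) shows that
$Z_\ell=Z_{-\ell}=0$ would force $I=0$. We prove that $I\ne0$.

Let $u(y)=e^{y/2}(1+e^y)^{-\ell-1}$. Euler's beta integral gives
\[
{\cal F}u(t):=\int u(y)e^{-ity}dy
=\Gamma(\tfrac12-it)\Gamma(\ell+\tfrac12+it)/\ell! ,
\]
and the reflection formula for $\Gamma$ then gives
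\begin{equation}\label{I}
\frac{2\pi}{\ell!}\,I=\int_0^\infty t^\sigma e^{-\pi t}{\cal F}u(t)\,dt
=\Gamma(\sigma+1)\int\frac{u(y)\,dy}{(\pi+iy)^{\sigma+1}} .
\end{equation}
For $-1<\sigma<0$ the last integrand has positive real part, so $I\ne0$.

For $\sigma>0$ put $k=\lceil\sigma\rceil$ and define a real smooth
function $v$ by ${\cal F}v=(it)^\sigma{\cal F}u$. It is
$O(|y|^{-\sigma-1})$ at infinity. Since ${\cal F}v=O(|t|^\sigma)$ at $0$,
its moments of order at most $k-1$ vanish.

We use the following theorem of Schoenberg \cite{Sch}. Suppose that the
two-sided Laplace transform of $u$ is the reciprocal of
$Ce^{cz}\prod_j(1+d_jz)e^{-d_jz}$, with $C>0$, real $c$ and $d_j$, and
$0<\sum d_j^2<\infty$. Then, for monotone $y_j$, the function
$\sum_j\alpha_ju(y-y_j)$ has no more sign changes than the sequence
$\alpha_j$. Our $u$ satisfies the hypothesis by the Weierstrass product
for $1/\Gamma$. Dominated convergence of the Fourier integrals gives
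\[
v(y)=\lim_{\varepsilon\to0^+}\varepsilon^{-\sigma}\sum_{j\ge0}(-1)^j
\binom\sigma j\,u(y-j\varepsilon).
\]
The coefficients have $k$ sign changes, so $v$ has at most $k$. Choose a
nonzero real polynomial $B$ of degree at most $k$ with $Bv\ge0$. The
quotient $(B(y)-B(i\pi))/(\pi+iy)$ is a polynomial of degree at most
$k-1$. Therefore
\[
\int\frac{B(y)v(y)}{\pi+iy}\,dy=B(i\pi)\int\frac{v(y)\,dy}{\pi+iy}
=B(i\pi)\,e^{i\pi\sigma/2}\,\frac{2\pi}{\ell!}\,I .
\]
The left side converges absolutely and has positive real part. Hence
$I\ne0$, and part (c) is proved.

\head{3.5 Anharmonic Polynomials}

Let $V(s)=v_ds^d+\cdots$, with $d\ge2$ and $v_d>0$. By reflection it is
enough to work on the side $\theta>0$. In the basis $|n\rangle$, with
$K={\rm diag}(K_n)$,
\begin{equation}\label{complex}
H_\theta=\frac{2A(\theta)}\theta
\big(K-\tilde a\tilde c-\tilde a^\dagger\tilde c^\dagger\big)
+W_\theta(\theta K).
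\end{equation}
In this subsection (\ref{complex}) defines $H_\theta$ for small complex
$\theta\ne0$, on the domain of $K^d$.

\medskip
{\it Smoothness.} Let $\theta>0$ and $|\theta'-\theta|\le c\,\theta$,
with $c\le\frac12$. The form of $H_{\theta'}-H_\theta$ is bounded by
$Cc\,(T_\theta+1+s^d)$, and hence by $C'c\,(H_\theta+C')$. The gap in
Lemma~2 is uniform in $\theta$. For a small fixed $c$, analytic
perturbation theory for forms \cite[Ch.~VII, \S4]{Kato} therefore
continues $E$ to a holomorphic function on this disc, with a uniform
bound. Cauchy's estimate gives $|E^{(k)}(\theta)|\le C_k\theta^{-k}$.

Let $\rho=E-\sum_{j\le2k}E_j\theta^j$. By part (a),
$\rho=O(\theta^{2k+1})$. The Landau--Kolmogorov inequality on
$[\theta,2\theta]$ yields
\[
\theta^k\sup|\rho^{(k)}|\le C(\sup|\rho|)^{1/2}
\big(\sup|\rho|+\theta^{2k}\sup|\rho^{(2k)}|\big)^{1/2}
=O(\theta^{k+1/2}).
\]
So $E^{(k)}(\theta)\to k!\,E_k$. The limit from the left is the same, and
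$E$ is $C^\infty$.

\medskip
{\it Failure of analyticity.} We rotate $\theta$ in the complex plane, in
the spirit of the arguments of Dyson and Simon for coupling constants
\cite{DS}. Suppose that $\tilde E$ is holomorphic near $0$ and equals $E$
on $(0,\theta_0)$. Because $d\ge2$, the operator
\[
(v_d\theta^d)^{-1}\big(H_\theta-\tilde E(\theta)\big)K^{-d}
\]
is the identity plus a compact operator, holomorphic in a punctured disc.
It has a kernel for all small $\theta>0$. By the analytic Fredholm
theorem it has a kernel everywhere in the punctured disc.

Put $\theta=\omega\tau$ with $|\omega|=1$. We obtain a normalizable
solution of $(T_\tau+U_\tau)\phi=0$, where
\[
U_\tau(s)=\omega\,\big[W_\theta(\omega s)-\tilde E(\theta)\big]/A(\theta)
\ \longrightarrow\ U(s)=\omega\,[W_0(\omega s)-E_0].
\]
Iteration of (\ref{volt}) shows that $\psi_0$ is entire, with
\[
|\psi_0(s)|\le\sum_j\frac{(C(1+|s|)^{d+1})^j}{(j!)^2}
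\le\exp\big(C'(1+|s|)^{(d+1)/2}\big).
\]
The regular solution for $U$ is $\psi_0(\omega s)$. The leading term of
$U$ is $v_d\omega^{d+1}s^d$, so Lemma~1(b) applies whenever
${\rm Re}\,\omega^{d+1}>0$. Hence $\psi_0$ tends to zero along each such
ray.

The excluded directions form arcs of length $\pi/(d+1)$. Finitely many of
the good rays therefore cut the plane into sectors of opening less than
$2\pi/(d+1)$. By the Phragm\'en--Lindel\"of theorem $\psi_0$ is bounded
in each sector, so it is constant. This contradicts its decay, since
$\psi_0(0)=1$. The proof of Theorem~1 is complete.

\head{4 The Three-Dimensional Coulomb Case}

A constant coordinate commutator in three dimensions can be rotated to
the form (\ref{alg}), with a commuting third coordinate $z$. Take
$g=\eta=0$ and use Bohr and Rydberg units. The hydrogen Hamiltonian of
\cite{CST} is then
\[
\hat H=\hat p_1^2+\hat p_2^2+p_z^2-2\,(\hat x_1^2+\hat x_2^2+z^2)^{-1/2}.
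\]

\stat{Theorem 2.}{\it Fix $N\ge1$. For small $\theta$ the sector $m=0$
has exactly $N$ eigenvalues near $-1/N^2$, counted with multiplicity. One
of them is
\begin{equation}\label{hyd}
E_{Ns}(\theta)=-\frac1{N^2}+\frac{2\ln2}{N^3}\,|\theta|
+O(|\theta|^{3/2}),
\end{equation}
and the others are $-1/N^2+O(|\theta|^{3/2})$.}

\prf By reflection we may take $\theta>0$. States are sequences
$\phi_n(z)$. With $s_n=\theta(2n+1)$ and $r_n=\sqrt{s_n+z^2}$,
\[
H_\theta=T_\theta-\partial_z^2-\frac2{r_n},\qquad
\|\phi\|^2=2\pi\theta\sum_n\int|\phi_n|^2dz .
\]
The norm is the lattice version of $d^3x=\pi\,ds\,dz$. Let $H_0$ now
denote the ordinary hydrogen Hamiltonian in the sector $m=0$. By
(\ref{flux}) the kinetic form is
\[
Q[\phi]=2\pi\theta\sum_n\int\big(4(s_n+\theta)|\nabla\phi_n|^2
+|\partial_z\phi_n|^2\big)\,dz .
\]

{\it Step 1: an upper bound on the number of levels.} Let $\bar\phi$
equal $\phi_n$ on the cell $|s-s_n|<\theta$, so that
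$\|\bar\phi\|=\|\phi\|$. Let $\check\phi$ be the linear interpolant in
$s$, constant on $[0,s_0]$. Its transverse kinetic energy is exactly the
first term of $Q$. By convexity its longitudinal kinetic energy is at
most the second. Also
$\|\check\phi-\bar\phi\|^2\le\theta Q[\phi]$.

The step function $\bar r$ satisfies
$\bar r\ge\max(\sqrt\theta,r/\sqrt2)$ and
$|1/r-1/\bar r|\le\sqrt\theta/r^2$. Hardy's inequality gives
$\|\check\phi/r\|^2\le4Q[\phi]$. These bounds imply
\begin{equation}\label{hardy}
\|\phi/r_n\|^2\le CQ[\phi],\qquad
\langle\check\phi,H_0\check\phi\rangle\le
\langle\phi,H_\theta\phi\rangle+C\sqrt\theta\,Q[\phi].
\end{equation}
The first inequality gives $H_\theta\ge\frac12Q-C$. So
$Q[\phi]\le C\|\phi\|^2$ on the negative spectral subspace of $H_\theta$.
Fix a negative energy that is not a hydrogen level. By the second
inequality and the min-max principle, for small $\theta$ the operator
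$H_\theta$ has no more states below that energy than $H_0$ has.

\medskip
{\it Step 2: approximate eigenvectors.} Let $\psi^1,\dots,\psi^N$ be the
real orthonormal eigenfunctions of $H_0$ with energy $E_0=-1/N^2$ and
definite orbital angular momentum. Let $\psi^1$ be the $s$ state. Each
$\psi^a$ is $e^{-r/N}$ times a polynomial in $r$ and $z$, and
\begin{equation}\label{cusp}
\psi^a=\psi^a(0)(1-r)+c_az+\text{terms of degree}\ge2\text{ in }(r,z),
\qquad\psi^a(0)^2=\frac{\delta_{a1}}{\pi N^3}.
\end{equation}
Let $\Psi^a$ be the restriction of $\psi^a$ to the lattice. As
$\partial_s(\psi^a\psi^b)$ is integrable,
$\langle\Psi^a,\Psi^b\rangle=\delta_{ab}+O(\theta)$. The residual is
\[
R^a=(H_\theta-E_0)\Psi^a=(T_\theta-T_0)\psi^a ,
\]
and (\ref{taylor}) with $k=1$ gives $|R^a_n|\le C\theta^2r_n^{-5}$. For
$p>3$ we have $\theta\sum_n\int r_n^{-p}dz=C_p\theta^{(3-p)/2}$. Hence
\begin{equation}\label{res}
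\|R^a\|^2=O(\theta^{1/2}),\qquad\|r_nR^a\|^2=O(\theta^{3/2}).
\end{equation}
The first bound produces at least $N$ eigenvalues tending to $E_0$. This
applies to every shell, so by Step~1 there are exactly $N$, separated
uniformly from the rest of the spectrum.

\medskip
{\it Step 3: the effective matrix.} Let ${\cal P}$ be the spectral
projection for these $N$ eigenvalues, and let
$S=(1-{\cal P})(H_\theta-E_0)^{-1}$. Then
\[
\langle{\cal P}\Psi^a,(H_\theta-E_0){\cal P}\Psi^b\rangle
=\langle\Psi^a,R^b\rangle-\langle R^a,SR^b\rangle,\qquad
(1-{\cal P})\Psi^a=SR^a .
\]
By duality, (\ref{hardy}) gives
$\|(H_\theta+C)^{-1/2}R^a\|\le C\|r_nR^a\|$. The uniform gap and
(\ref{res}) now show that $\langle R^a,SR^b\rangle$ and $\|SR^a\|^2$ are
$O(\theta^{3/2})$. In particular the Gram matrix of the ${\cal P}\Psi^a$
is $1+O(\theta)$.

By (\ref{cusp}) and (\ref{taylor}), $\Psi^a_nR^b_n$ differs from
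$-\psi^a(0)\psi^b(0)\,[(T_\theta-T_0)r]_n$ by $O(\theta^2r_n^{-4})$. Thus
\begin{equation}\label{mat}
\langle\Psi^a,R^b\rangle=-\pi\psi^a(0)\psi^b(0)\,\Sigma+O(\theta^{3/2}),
\qquad\Sigma=2\theta\sum_n\int[(T_\theta-T_0)r]_n\,dz .
\end{equation}

\medskip
{\it Step 4: evaluation of $\Sigma$.} As $\Lambda\to\infty$, the integral
$\int_{-\Lambda}^\Lambda\sqrt{s+z^2}\,dz$ equals an affine function of
$s$ plus $F(s)=-\frac12s\ln s$, up to an error that tends to zero with
its derivatives. The operator $T_\theta-T_0$ annihilates affine
functions. So $\Sigma=2\theta\sum_n(T_\theta-T_0)F(s_n)$, where
$T_0F=2\ln s+4$. Put $X=2\theta M$. As $M\to\infty$, Eq.~(\ref{flux}) and
Stirling's formula give
\begin{align*}
2\theta\sum_{n<M}T_\theta F(s_n)&=-4XF'(X)+o(1)=2X\ln X+2X+o(1),\\
2\theta\sum_{n<M}T_0F(s_n)&=4X+2X\ln2\theta
+4\theta\ln\frac{\Gamma(M+\frac12)}{\Gamma(\frac12)}\\
&=2X\ln X+2X+2\theta\ln2+o(1).
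\end{align*}
Hence $\Sigma=-2\theta\ln2$. After orthonormalizing the
${\cal P}\Psi^a$, the matrix of $H_\theta-E_0$ on the range of
${\cal P}$ is
$(2\ln2/N^3)\,\theta\,\delta_{a1}\delta_{b1}+O(\theta^{3/2})$. Its
eigenvalues give the theorem. \eop

In ordinary units the shift is $(\ln2)\,e^2|\theta|/a_B^3N^3$. It comes
from the region $r\sim|\theta|^{1/2}$, where the expansion used in
\cite{CST} does not apply. The dependence on $|\theta|/N^3$ was found in
\cite{GT,GKT} by first-order perturbation theory. At fixed $\theta$, the
calculation of \cite{GKT} gives the coefficient $1.72\pi/8\approx0.675$,
whereas the exact one is $\ln2\approx0.693$. That calculation rescales
the momentum by a factor depending on its direction and treats this
factor as a number, although it does not commute with $r^2$.

\head{5 Concluding Remarks}

For all the potentials considered here the noncommutative levels tend to
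the commutative ones, as anticipated in \cite{Z}. The analytic behaviour
of the harmonic example is nevertheless exceptional. Among sums of powers
it occurs for no other potential, and for no other single level. For
$s$ levels of planar potentials that diverge as $r^\nu$, $-2<\nu<0$, the
leading correction $|\theta|^{1+\nu/2}$ is larger than any term of an
expansion in $\theta$. A spectroscopic bound on $\theta$ in such a model
should therefore be based on (\ref{main}), or on (\ref{hyd}) for
hydrogen.

Some limits of the results should be noted. Theorem~1(b) shows that the
series $\sum E_j\theta^j$ either diverges or converges to a function
different from the level. We have not decided between these alternatives.
The potential is the spectral function $V(\hat x_i\hat x_i)$, as in
\cite{FPV,NPF,GKT}, and another ordering, such as Weyl's, defines a
different model. Non-central potentials, the borderline case $\sigma=-1$
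of \cite{NPF}, and the hydrogen sectors with $m\ne0$ are not covered.

\end{document}
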